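\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{booktabs}
\AtEndPreamble{\theoremstyle{acmplain}\newtheorem{fact}[theorem]{Fact}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\R}
\newcommand{\AR}{\forall\R}
\newcommand{\ERS}{\exists\R^{\Sigma}}
\newcommand{\ARS}{\forall\R^{\Sigma}}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vqc}{\mathsf{c}}
\newcommand{\gt}[1]{\mathtt{#1}}
\newcommand{\ex}{\mathbf{e}_x}
\newcommand{\ey}{\mathbf{e}_y}
\newcommand{\ez}{\mathbf{e}_z}
\newcommand{\RV}{\textsc{RVVQC}}
\newcommand{\LRV}{\textsc{Local-RVVQC}}
\newcommand{\Eq}{\mathrm{Eq}}

\title{The Exact Complexity of Verifying Variational Quantum Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Variational quantum circuits (VQCs) classify real-valued data by using it as rotation angles, and a small change in the data can change the predicted class. Assolini, Marzari, Mastroeni and Di Pierro formalized the robustness problem for such classifiers, showed it to be NP-hard, and gave a sound but incomplete interval verifier. They also argued that the problem over real inputs is not computable. We prove that, when the weights have the form $r+s\pi$ with $r,s$ rational, the problem is decidable, and we determine its complexity. It is complete for $\ARS$, the universal theory of the reals with summation operators, even when each feature is encoded once. Hence it lies in PSPACE and is hard for the whole polynomial hierarchy. On a single qubit it is complete for $\AR$. The main tool for this case is a product of commutators that makes one qubit evaluate a sum of squares with bounded relative error. The same tool shows that one-qubit verification is coNP-hard even when the probability gap is nearly $1$, and that interval refinement can need doubly exponentially many boxes.
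\end{abstract}

\maketitle

\section{Introduction}

A variational quantum circuit (VQC) combines rotations whose angles are the features of an input with gates whose weights are fixed by training. Measuring some of its qubits gives a distribution over labels, and the most likely label is the prediction. Like neural networks (NNs), these classifiers have adversarial inputs, so one would like to prove that the prediction is constant on a whole region of inputs.

Assolini et al.~\cite{AMMD} stated this as a verification problem, \RV{}, and approached it by abstract interpretation over intervals. Their analysis is sound and incomplete. They proved NP-hardness with a reduction that uses a qubit for each variable and clause of a formula. They gave no upper bound, and argued from the size of the input space that the problem over the reals is not computable.

This leaves two questions. The first is whether a complete verifier exists, and what it must cost. For NNs with ReLU activations, finding a violation is NP-complete~\cite{Katz}, while for common smooth activations even decidability is open~\cite{Isac}. The second is where the difficulty comes from. An interval analysis stores all $2^q$ amplitudes of a $q$-qubit state, so it is run on narrow circuits, and the benchmarks in~\cite{AMMD} have at most four qubits. A hardness proof that needs many qubits says little about such circuits.

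We answer both questions. The main obstacle arises on one qubit. The reduction must store a whole system of real equations in a point of a sphere, with no ancillas and no intermediate measurements. Approximate simulation is not enough, because an unsolvable system can have a doubly exponentially small residual. We build a gadget whose error is proportional to the quantity it computes, so that it preserves signs at every scale.

\paragraph{Contributions and Structure}
Sections~\ref{sec:background} and~\ref{sec:vqc} give the background and state the main theorem. In Section~\ref{sec:upper} we obtain a {\bf sound and complete decision procedure} for real inputs, which runs in polynomial space. In Section~\ref{sec:hard} we prove matching lower bounds: the problem is {\bf $\AR$-complete on one qubit} and {\bf $\ARS$-complete in general}. In Section~\ref{sec:precision} we show that {\bf one qubit remains hard at constant input precision}, and we prove an unconditional {\bf doubly exponential lower bound for iterative refinement}. Table~\ref{tab:results} summarizes the classification.

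\begin{table}[h]
\caption{Complexity of robustness verification. The lower bounds hold for every fixed radius $\epsilon>0$.}
\label{tab:results}
\begin{tabular}{lcc}
\toprule
 & One qubit, or logarithmically many & Any number of qubits\\
\midrule
Exact (Theorem~\ref{th:main}) & $\AR$-complete & $\ARS$-complete\\
With a gap (Theorem~\ref{th:gap}) & $\cls{coNP}$-complete & $\cls{coQCMA}$-complete\\
\bottomrule
\end{tabular}
\end{table}

\section{Background}\label{sec:background}

\subsection{Quantum Computation}

We follow the conventions of~\cite{NC}. The rotation gates are $\gt{Rx}(\theta)=e^{-\ii\theta\sigma_x/2}$ and likewise $\gt{Ry}$ and $\gt{Rz}$, where $\sigma_x,\sigma_y,\sigma_z$ are the Pauli matrices. Up to a global phase, a one-qubit state is a unit vector $v\in\R^3$, its Bloch vector. The state $|0\rangle$ is $\ez$, and the probability of outcome $0$ minus that of outcome $1$ is $v_z$. The three gates act as the rotations $X(\theta),Y(\theta),Z(\theta)\in SO(3)$ about the coordinate axes.

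We write $[v]$ for the matrix of $w\mapsto v\times w$ and put $\Omega=[\ez]$. Then $Z(\theta)=e^{\theta\Omega}$, and $R[v]R^{-1}=[Rv]$ for $R\in SO(3)$. Vectors carry the Euclidean norm $|\cdot|$ and matrices the operator norm $\|\cdot\|$.

\subsection{The Existential Theory of the Reals in Brief}

A \emph{term} is an expression tree built from variables, the constants $0,\pm1$, addition, multiplication, and the summation operator $\sum_{b\in\{0,1\}}$, which binds the variable $b$. Integers in binary abbreviate terms of linear length. By induction, a term of length $\ell$ denotes an integer polynomial of degree at most $\ell$ whose coefficients have absolute sum at most $2^\ell$. An \emph{existential formula} is a Boolean combination of comparisons of terms, preceded by existential quantifiers over $\R$.

The class $\ERS$ consists of the problems that reduce in polynomial time to the truth of existential sentences~\cite{BDLZ}. Forbidding the summation operator gives $\ER$. The classes of complements are $\ARS$ and $\AR$. It is known~\cite{Canny,BDLZ} that
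\begin{equation}\label{eq:classes}
\cls{NP}\subseteq\ER\subseteq\ERS\subseteq\cls{PSPACE},\qquad \cls{NP}^{\cls{PP}}\subseteq\ERS .
\end{equation}

Take a formula with one free variable and one block of $k$ quantifiers, whose polynomials have degree at most $d$ and $\tau$-bit coefficients. It has a quantifier-free equivalent with degrees $d^{O(k)}$ and coefficients of $\tau d^{O(k)}$ bits~\cite[Theorem~14.16]{BPR}. Expanding all terms, and using Cauchy's bound on roots, gives the following.

\begin{fact}\label{f:qe}
There is a polynomial $\kappa=\kappa(\ell)$ such that, for every existential formula $\Phi(t)$ of length $\ell$, each boundary point of $\{t\in\R:\Phi(t)\}$ is a root of a nonzero integer polynomial of degree at most $2^\kappa$ with coefficients of modulus at most $2^{2^\kappa}$. Each nonzero boundary point has modulus between $2^{-2^\kappa}$ and $2^{2^\kappa}$.
\end{fact}

We also use a transcendence measure and the arithmetic--geometric mean (AGM).

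\begin{fact}[Cijsouw~\cite{Cijsouw}; see {\cite[Theorem~6]{NW}}]\label{f:trans}
There is a constant $\gamma$ such that $|Q(e^{\ii})|\ge\exp(-\gamma d^2(\log L+d))$ for every nonzero $Q\in\mathbb{Z}[z]$ of degree at most $d$ whose coefficients have absolute sum at most $L$.
\end{fact}

\begin{fact}[see {\cite[Section~4.8]{BZ}} and~\cite{BB}]\label{f:agm}
For $\mathrm{Re}\,k>0$, let $a_0=1$, $b_0=k$, $a_{j+1}=(a_j+b_j)/2$ and $b_{j+1}=\sqrt{a_jb_j}$, taking the root with positive real part. Both sequences converge to a limit $\mathrm{M}(k)\neq0$, and
$\pi/(2\mathrm{M}(k))=\log(4/k)+O(|k|^2\log(1/|k|))$ as $k\to0$ in this half-plane.
\end{fact}

\section{VQC-based Classifiers}\label{sec:vqc}

\subsection{Syntax and Semantics}

We use the language of~\cite{AMMD}. A VQC $\vqc$ is a sequence of gates applied to $|0\cdots0\rangle$ and followed by a measurement. An \emph{encoding} gate $\gt{Rx}[x_i]$, $\gt{Ry}[x_i]$ or $\gt{Rz}[x_i]$ rotates one qubit by the feature $x_i$. A \emph{parametric} gate is a controlled-NOT, or a rotation of one qubit by a constant weight. A feature may be encoded several times, which is known as data re-uploading~\cite{Perez}.

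To speak of complexity we must fix how instances are written. A number is \emph{admissible} if it equals $r+s\pi$ for rationals $r,s$ given in binary. Weights are admissible. This covers floating-point weights in radians, and it expresses the Hadamard and Toffoli gates exactly, up to a global phase. An instance also lists the observed qubits and all their outcomes $b$, which are the class labels.

For $x\in\R^n$, let $P_b(x)$ be the probability of $b$, and let the predicted class $\xi(x)$ be the least label that maximizes $P_b(x)$. With one observed qubit, the \emph{margin} is $\mu_\vqc(x)=P_0(x)-P_1(x)$.

\subsection{Robustness Verification}

\begin{definition}
An instance of \LRV{} consists of a VQC $\vqc$, an input $x^*$ with admissible coordinates, and a rational $\epsilon>0$. It is \emph{robust} if $\xi(x)=\xi(x^*)$ for every $x\in\R^n$ with $\|x-x^*\|_\infty\le\epsilon$. The problem \RV{} asks, given $\vqc$ and $\epsilon$, whether this holds at every $x^*\in\R^n$.
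\end{definition}

\RV{} is the problem defined in~\cite{AMMD}, and \LRV{} is the one that their tool addresses. Any two inputs are joined by steps of length at most $\epsilon$, so \RV{} holds exactly when $\xi$ is constant. Each $P_b$ is $2\pi$-periodic in every feature. Hence \RV{} is the case $x^*=0$, $\epsilon=4$ of \LRV{}, and we may always assume $\epsilon\le4$.

A VQC is \emph{single-layer} if it starts with one gate $\gt{Ry}[x_i]$ per feature, on distinct qubits, and continues with parametric gates whose weights are multiples of $\pi/4$.

\begin{theorem}[Exact complexity]\label{th:main}
The following hold for both \RV{} and \LRV{}.
\begin{enumerate}
\item The problem is $\ARS$-complete, and it remains so for single-layer VQCs.
\item The problem is $\AR$-complete for one-qubit VQCs. It remains in $\AR$ for $O(\log\ell)$ qubits, where $\ell$ is the length of the instance.
\end{enumerate}
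Hardness holds for every fixed $\epsilon>0$, with one observed qubit.
\end{theorem}

The upper bounds are Proposition~\ref{p:upper}. For the lower bounds, say that $\vqc$ \emph{represents} an existential sentence $\varphi$ at radius $\epsilon$ if
\begin{itemize}
\item $\mu_\vqc(0)>0$;
\item if $\varphi$ is false, then $\mu_\vqc(x)>0$ for all $x\in\R^n$;
\item if $\varphi$ is true, then $\mu_\vqc(x)<0$ for some $x$ with $\|x\|_\infty\le\epsilon$.
\end{itemize}
Such a circuit is robust, either at $0$ or globally, exactly when $\varphi$ is false. Propositions~\ref{p:one} and~\ref{p:many} construct these circuits. The inequalities are strict, so the lower bounds do not depend on how ties are broken. By continuity they also hold when inputs are restricted to the rationals.

\begin{corollary}
\RV{} is decidable in polynomial space. It is $\cls{coNP}^{\cls{PP}}$-hard, and hence hard for the polynomial hierarchy. On one qubit, it is $\AR$-hard to tell whether the largest perturbation tolerated at a given input is infinite or at most $\epsilon$.
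\end{corollary}
\begin{proof}
Use~\eqref{eq:classes}, Toda's theorem~\cite{Toda}, and Proposition~\ref{p:one}.
\end{proof}

\section{Deciding Robustness}\label{sec:upper}

A feature enters a circuit only through the sine and cosine of its half, so it can be replaced by a point on a circle. The difficulty lies in the constants, since $\cos r$ is transcendental for every rational $r\ne0$. We express all of them algebraically in the single number $\cos1$. We then replace $\cos 1$ by an approximation too close for the formula to notice. This treatment of a constant follows an idea of Allender et al.~\cite{ABKM}, and the approximation is the AGM method of Brent and Salamin~\cite{Brent,BZ}. Complex variables below abbreviate pairs of real ones.

\begin{lemma}\label{l:approx}
Given $p$ in unary, one can build in polynomial time an existential formula $A_p(t)$, without summation, such that $A_p(\cos1)$ holds and $A_p(t)$ implies $|t-\cos1|\le2^{-2^p}$.
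\end{lemma}
\begin{proof}
Let $P=\max(p+2,P_0)$ for a large absolute constant $P_0$. Put $\eta=2^{-2^P}$ and $\lambda=\log(1/\eta)$. Run the AGM on a number $k$ with $\mathrm{Re}\,k>0$ and $\eta\le|k|\le2\eta$. All iterates lie in the sector spanned by $1$ and $k$. So $u_j=\log(b_j/a_j)$ satisfies $|\mathrm{Im}\,u_j|<\pi/2$ and $u_{j+1}=-\log\cosh(u_j/2)$.

On the strip $|\mathrm{Im}\,w|\le\pi/4$ we have $|\tanh w|\le1$, and therefore $|\tanh'w|\le2$ and $|\tanh w|\le2|w|$. Integrating $\tanh$ from $0$ to $u_j/2$ gives
\[
|u_{j+1}|\le\min\big(|u_j|/2,\ |u_j|^2/4\big).
\]
Since $|u_0|\le2^P$, we get $|u_P|\le1$ and $|u_{2P}|\le4\eta^2$. From $a_{j+1}/a_j=(1+e^{u_j})/2$ it follows that $\mathrm{M}(k)/a_{2P}=1+O(\eta^2)$. By Fact~\ref{f:agm},
\[
G(k):=1/a_{2P}=\tfrac2\pi\log(4/k)+O(\eta^2\lambda).
\]
Thus, uniformly for $0<\phi<\pi/2$,
\[
E(\phi):=\frac{\eta\;\mathrm{Im}\,G(\eta e^{\ii\phi})}{G(\eta+\eta^2)-G(\eta)}=\phi+O(\eta\lambda),
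\]
and $|E(\phi)-\phi|\le\sqrt\eta$ if $P_0$ is large enough.

Let $A_p(t)$ state that $t>0$, that $t^2+s^2=1$ for some $s>0$, and that $|E-1|\le\sqrt\eta$ when $E$ is evaluated at $e^{\ii\phi}=t+\ii s$. Naming each intermediate value, including $\sqrt\eta$, takes $O(P)$ variables and constraints. The value $t=\cos1$ satisfies the formula. Every solution has $|t-\cos 1|\le|\phi-1|\le2\sqrt\eta\le2^{-2^p}$.
\end{proof}

\begin{lemma}\label{l:elim}
Given an existential formula $\Phi(t)$, one can build in polynomial time an existential sentence that is true exactly when $\Phi(\cos1)$ is. It uses summation only if $\Phi$ does.
\end{lemma}
\begin{proof}
Let $\alpha\in[-1,1]$ be a boundary point of $\{t:\Phi(t)\}$. Let $Q$ be its polynomial from Fact~\ref{f:qe}, with degree $d$ and absolute coefficient sum $L$. Then $(2z)^dQ((z+z^{-1})/2)$ is a nonzero integer polynomial of degree $2d$ with absolute coefficient sum at most $2^dL$. We have $|Q'|\le dL$ on $[-1,1]$, so Fact~\ref{f:trans} gives
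\[
|\alpha-\cos1|\ \ge\ \frac{|Q(\cos1)|}{dL}\ \ge\ \frac{\exp\big(-4\gamma d^2(\log(2^dL)+2d)\big)}{2^d\,dL}.
\]
Both $d$ and $\log L$ are $O(2^\kappa)$. Hence, for some $p=O(\kappa)$ with $p\geq 1$, no boundary point lies within $2^{-2^p}$ of $\cos1$, and $\Phi$ has a constant truth value on that neighbourhood. The sentence $\exists t.\,A_p(t)\wedge\Phi(t)$ is as required.
\end{proof}

\begin{proposition}\label{p:upper}
\LRV{} is in $\ARS$. With $O(\log\ell)$ qubits it is in $\AR$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:elim}, it suffices to express non-robustness by an existential formula that may use $\cos1$, and hence $e^{\ii}$.

\emph{Constants.} Choose an integer $N\ge3$, with polynomially many bits, such that half of each weight, each $x_j^*/2$, and $\epsilon/2$ all have the form $(k+l\pi)/N$ with integers $k,l$. The numbers $\zeta=e^{\ii/N}$ and $\omega=e^{\ii\pi/N}$ are the unique solutions of
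\[
\zeta^N=e^{\ii},\quad|\zeta-1|\le1/N
\qquad\text{and}\qquad
\omega^N=-1,\quad\mathrm{Im}\,\omega>0,\quad|\omega-1|\le4/N .
\]
By repeated squaring, these conditions and the numbers $\zeta^k\omega^l$ have definitions of polynomial length.

\emph{Inputs.} Represent $x_j$ by $z_j=e^{\ii(x_j-x_j^*)/2}$. Since $\epsilon/2<\pi$, the box corresponds to the constraints $|z_j|=1$ and $\mathrm{Re}\,z_j\ge\cos(\epsilon/2)$. We can now name the real and imaginary part of every gate entry, both at $x$ and at $x^*$.

\emph{Probabilities.} View a $q$-qubit state as a real vector indexed by $q+1$ bits, where the last bit selects the real or the imaginary part. The $j$th gate becomes a real matrix $G_j$. Its entry $G_j(e,e')$ is a term of polynomial length: a constant-size case distinction, multiplied by $e_ie_i'+(1-e_i)(1-e_i')$ for each untouched bit $i$. If there are $g$ gates and $e^0=0$, then
\[
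P_b=\sum_{e^g\text{ with label }b}\Big(\sum_{e^1,\dots,e^{g-1}}\ \prod_{j=1}^gG_j(e^j,e^{j-1})\Big)^2 ,
\]
which is a term of polynomial length. If $q=O(\log\ell)$, we instead name each coordinate of each intermediate state, and no summation operator is needed.

Finally, $\xi(x)\ne\xi(x^*)$ is a Boolean combination of polynomially many comparisons between these probabilities.
\end{proof}

\section{Hardness of Robustness Verification}\label{sec:hard}

\subsection{A Normal Form}

Both reductions start from the next lemma. Scaling solutions into a small box, and producing tiny numbers by repeated squaring, are standard devices for $\ER$~\cite{AAM,SS}. We need a form that admits summation and tolerates constant relative errors.

\begin{lemma}\label{l:nf}
Fix $\delta=1/D$ for an integer $D\ge4$. From an existential sentence $\varphi$ one can compute in polynomial time polynomials $p_1,\dots,p_m$ in variables $\mathbf u=(u_1,\dots,u_n)$, one of which is called $y$, with the following properties. Write $r(\mathbf u)=\max_j|p_j(\mathbf u)|$.
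\begin{enumerate}
\item Each $p_j$ has one of the forms $u-\delta$, $u-v$, $u-v-w$, $u-vw$, or, only if $\varphi$ uses summation, is a term. No free variable occurs twice in the same $p_j$.
\item $r(0)>0$.
\item If $\varphi$ is false, then $|y|<32\,r(\mathbf u)$ for all $\mathbf u\in[-1,1]^n$.
\item If $\varphi$ is true, then $r(\mathbf u)=0$ and $y\neq0$ for some $\mathbf u\in[-\delta,\delta]^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Equations.} Push negations to the atoms, and let a variable $A$ name the difference of the two sides of an atom. With a fresh $S$, write $A\ge0$, $A>0$ and $A\ne0$ as $A-S^2=0$, $AS^2-1=0$ and $AS-1=0$. Combine equations $A=0$ and $B=0$ into $AB=0$ for a disjunction and $A^2+B^2=0$ for a conjunction. Name all intermediate values outside summations. We obtain a system of equations $A=1$, $A=B+C$, $A=BC$ and, if $\varphi$ uses summation, $A=t$ for terms $t$. It is solvable exactly when $\varphi$ is true.

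\emph{Scaling.} Apply Fact~\ref{f:qe} to the formula saying that the system has a solution with all coordinates bounded by the free variable. It shows that a solvable system has a solution bounded by $2^{2^\kappa}$. Add the polynomials $h_0-\delta$ and $h_{k+1}-h_kh_k$ for $0\le k\le\kappa$. They force $h:=h_{\kappa+1}=\delta^{2^{\kappa+1}}$, so that $0<h\cdot2^{2^\kappa}\le\delta$.

Replace each original variable by $u/h$, with its own new variable $u$, and clear denominators. The first two kinds of equation give $u-h$ and $u-v-w$. The third gives $hu=vw$, which we split into $s-hu$ and $s-vw$. For the fourth kind we homogenize the term $A-t$ from the leaves upwards. Free variables have degree $1$, constants and bound variables have degree $0$, and at each addition the summand of lower degree is multiplied by the missing power of $h$. The length grows at most quadratically.

Next, replace each occurrence of a free variable $v$ by a fresh copy $v'$, and add $v'-v$. If $\varphi$ is true, the resulting polynomials have a common zero with all coordinates in $[-\delta,\delta]$. If $\varphi$ is false, they have no common real zero. In that case their largest modulus has a positive minimum on the cube with sides $[-1,1]$. By Fact~\ref{f:qe}, this minimum is at least $2^{-2^K}$ for a polynomially bounded $K$ that we can compute.

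\emph{The variable $y$.} Add $y_0-\delta$, and add $y_k'-y_k$ and $y_{k+1}-y_ky_k'$ for $0\le k<K$. Put $y=y_K$. Properties (1), (2) and (4) are immediate.

For (3), let $r=r(\mathbf u)$, so that $r\ge2^{-2^K}\ge\delta^{2^K}$. The claim is trivial if $r>1/32$. Otherwise, the errors $e_k=|y_k-\delta^{2^k}|$ satisfy $e_0\le r$ and $e_{k+1}\le2r+e_k(2\delta+e_k)$. Since $2\delta+8r\le3/4$, induction gives $e_k\le8r$. Therefore $|y|\le9r$.
\end{proof}

\subsection{Circuits on One Qubit}

A \emph{word} is a product of rotations $X(\cdot)$, $Y(\cdot)$, $Z(\cdot)$. Each angle is an admissible constant plus an integer combination of variables, with coefficients written in unary. The inverse of a word is a word of the same length. Every word is the Bloch action of a one-qubit circuit of proportional size, because $Z(-x)=X(\pi)Z(x)X(\pi)$, and similarly for the other axes.

We use a word $R$ as a test, which passes when its \emph{defect} $d(R)=|R\ez-\ez|\in[0,2]$ is zero. The next lemma combines any number of tests. Its error term has no additive part.

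\begin{lemma}[Sum-of-squares gadget]\label{l:sos}
Let $R_1,\dots,R_M$ be words, let $s_1,\dots,s_M\in\{\pm1\}$, and put
\[
\theta=\frac1{20M},\qquad S=\sum_jd(R_j)^2,\qquad S^\pm=\sum_js_j\,d(R_j)^2 .
\]
One can build a word $W$, with four occurrences of each $R_j^{\pm1}$ and $O(M)$ constant rotations, such that for all real values of the variables
\begin{equation}\label{eq:sos}
\|W-I+\theta S^\pm\Omega\|\le\theta S/2 .
\end{equation}
In particular, $W=I$ when $S=0$, and $v=W\ey$ satisfies $|v_x-\theta S^\pm|\le\theta S/2$ and $v_y\ge9/10$.
\end{lemma}
\begin{proof}
Consider one test $R$ with sign $s$. Put $\tau=s\theta$, $w=R\ez-\ez$, $d=|w|$ and $J=Z(\pi)$, and define
\[
C=Z(-\tau)\,R\,Z(\tau)\,R^{-1},\qquad G=C\,J\,C\,J .
\]
Let $c_w(t)=e^{-t\Omega}e^{t(\Omega+[w])}$. Then $C=c_w(\tau)$ and $JCJ=c_{Jw}(\tau)$. The matrix $c_w(t)$ is orthogonal and solves $c_w'=A_wc_w$, where $A_w(t)=e^{-t\Omega}[w]e^{t\Omega}$ has norm $d$. Put $\Lambda(w)=\int_0^\tau A_w(t)\,dt$. Integrating the differential equation gives
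\[
\|c_w(t)-I\|\le|t|\,d,\qquad\|c_w(\tau)-I-\Lambda(w)\|\le\theta^2d^2/2 ,
\]
and the same bounds hold for $Jw$.

Since $|\ez+w|=1$, we have $2w_z=-d^2$, and so $w+Jw=-d^2\ez$. The map $\Lambda$ is linear and $\Lambda(\ez)=\tau\Omega$. Hence $\Lambda(w)+\Lambda(Jw)=-\tau d^2\Omega$, and the terms of first order in $d$ have cancelled. Expanding
\[
G-I=(C-I)+(JCJ-I)+(C-I)(JCJ-I)
\]
now yields
\begin{equation}\label{eq:single}
\|G-I+s\theta d^2\Omega\|\le2\theta^2d^2,\qquad\|G-I\|\le2\theta d^2 .
\end{equation}

Let $G_j$ be this word for $R_j$. Put $B_j=G_j-I$, $W_j=G_1\cdots G_j$ and $W=W_M$. Then $W_j-W_{j-1}-B_j=(W_{j-1}-I)B_j$, and orthogonality gives $\|W_{j-1}-I\|\le\sum_{i<j}\|B_i\|$. Summing over $j$ and using $S\le4M$,
\[
\Big\|W-I-\sum_jB_j\Big\|\le\tfrac12\Big(\sum_j\|B_j\|\Big)^2\le2\theta^2S^2\le8M\theta^2S .
\]
Together with~\eqref{eq:single}, this bounds the left side of~\eqref{eq:sos} by $(8M+2)\theta^2S\le\theta S/2$. The last claims follow from $\Omega\ey=-\ex$ and $\theta S/2\le1/10$.
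\end{proof}

The one-qubit VQC for the word $Y(-\pi/2)\,W\,X(-\pi/2)$ has margin $v_x$. It remains to write arithmetic as tests.

\begin{proposition}\label{p:one}
Fix $\epsilon>0$. From an existential sentence $\varphi$ without summation, one can compute in polynomial time a one-qubit VQC that represents $\varphi$ at radius $\epsilon$.
\end{proposition}
\begin{proof}
Let $T(a,b)=Y(a)X(b)$. The vector $T(a,b)\ez$ has $z$-coordinate $\cos a\cos b$. Define the test
\[
\Eq(a,b;a',b')=T(a,b)^{-1}\,Z(f)\,T(a',b'),
\]
where $f$ is a fresh variable. Its defect is at least $|\cos a\cos b-\cos a'\cos b'|$. When this difference vanishes, some $f$ makes the defect zero, since unit vectors at the same height differ by a rotation about $\ez$.

Apply Lemma~\ref{l:nf} with $\delta=1/4$. Represent each variable $u$ as $\cos\alpha_u$, and translate the polynomials as follows, with fresh $a,b$ in the last row.
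\[
\begin{array}{l@{\qquad}l}
u-\tfrac14 & \Eq(\alpha_u,0;\,\pi/3,\pi/3)\\
u-v & \Eq(\alpha_u,0;\,\alpha_v,0)\\
u-vw & \Eq(\alpha_u,0;\,\alpha_v,\alpha_w)\\
u-v-w & \Eq(\alpha_v,0;\,a+b,0),\quad\Eq(\alpha_w,0;\,a-b,0),\quad\Eq(\alpha_u,\pi/3;\,a,b)
\end{array}
\]
Let $d$ be the largest defect among these tests. The identity $\cos(a+b)+\cos(a-b)=2\cos a\cos b$ shows that $r(\mathbf u)\le4d$. Conversely, if $r(\mathbf u)=0$, then all tests pass for $a=(\alpha_v+\alpha_w)/2$, $b=(\alpha_v-\alpha_w)/2$ and suitable values of the variables $f$.

Apply Lemma~\ref{l:sos} to $2^{18}$ copies of each of these tests, with sign $+1$, and to the test $X(2\alpha_y-\pi)$, with sign $-1$. The latter has defect $2|y|$. For all values of the angles, the margin satisfies
\[
v_x\ \ge\ \theta\big(\tfrac12\,2^{18}d^2-\tfrac32\,4y^2\big)\ \ge\ \theta\big(2^{13}\,r(\mathbf u)^2-6y^2\big).
\]
This is positive at $\mathbf u=0$ by property (2). If $\varphi$ is false, it is positive everywhere by (3), since $6\cdot32^2<2^{13}$. If $\varphi$ is true, then (4) gives angles at which only the last test fails, and there $v_x\le-2\theta y^2<0$.

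Finally, replace each angle variable $\alpha$ by $\pi/2+\lceil4/\epsilon\rceil\,x_\alpha$, where $x_\alpha$ is a feature. The input $x=0$ gives $\mathbf u=0$, and the box $\|x\|_\infty\le\epsilon$ reaches every tuple of angles modulo $2\pi$.
\end{proof}

\subsection{Circuits on Many Qubits}

With many qubits, superposition evaluates exponential sums. A single encoding layer, however, provides only one copy of each feature. Consider terms in the free variables $c_1,s_1,\dots,c_n,s_n$. Call such a term \emph{separated} if the two factors of each of its products involve disjoint sets of indices $i$. The next lemma combines the usual expansion of a formula into monomials with the Hadamard test.

\begin{lemma}\label{l:lcu}
From a separated term $F$ one can compute in polynomial time an integer $k$ and a single-layer VQC with margin $2^{-k}F(\cos x_1,\sin x_1,\dots,\cos x_n,\sin x_n)$.
\end{lemma}
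\begin{proof}
Assign a bit to each of the $k$ addition and summation nodes of $F$. Given $b\in\{0,1\}^k$, descend from the root. Follow both children of a product, follow the child selected by the bit at an addition, and give the bound variable the value of the bit at a summation. Let $F_b$ be the product of the leaves reached, or $0$ if some node that was not reached has bit $1$. By distributivity, $F=\sum_bF_b$. Each $F_b$ is computable from $b$ in polynomial time. It is either $0$ or a signed monomial in which each index occurs at most once.

The state $\gt{Ry}(x_i)|0\rangle$ has $\langle\sigma_z\rangle=\cos x_i$ and $\langle\sigma_x\rangle=\sin x_i$. Let $|\psi\rangle$ be the product of these states and one extra qubit $|0\rangle$. Then $F_b=\langle\psi|\Pi_b|\psi\rangle$ for a signed tensor product $\Pi_b$ of the matrices $I,\sigma_x,\sigma_z$. When $F_b=0$, we take $\sigma_x$ on the extra qubit.

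After the encoding layer, apply Hadamard gates to a register for $b$ and to an output qubit. Compute a description of $\Pi_b$ into ancillas with NOT and Toffoli gates. Apply $\Pi_b$ to $|\psi\rangle$, controlled by this description and by the output qubit. Finish with a Hadamard gate on the output qubit, and observe it. Branches with different $b$ are orthogonal, so the margin is $2^{-k}\sum_b\langle\psi|\Pi_b|\psi\rangle$. Up to a global phase, all these gates decompose into controlled-NOTs and rotations by multiples of $\pi/4$~\cite{NC}.
\end{proof}

\begin{proposition}\label{p:many}
Fix $\epsilon>0$. From any existential sentence $\varphi$, one can compute in polynomial time a single-layer VQC that represents $\varphi$ at radius $\epsilon$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{l:nf} with $D=\max(4,\lceil2/\epsilon\rceil)$, so that $\arcsin\delta<\epsilon$. Replace each $u-\delta$ by $Du-1$. This preserves properties (2)--(4) and makes every $p_j$ a term. If these terms have length at most $\ell$, then each is $L$-Lipschitz on $[-1,1]^n$ for $L=\ell2^\ell$.

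A square is not separated, so we use two copies of the variables and penalize their difference. Introduce features $x_i,x_i'$, put $u_i=\sin x_i$ and $u_i'=\sin x_i'$, and let $y'$ be the primed copy of $y$. Define
\[
F=2^{10}\Big(\sum_{j=1}^mp_j(\mathbf u)\,p_j(\mathbf u')+mL^2\sum_{i=1}^n\big(1-\cos x_i\cos x_i'-\sin x_i\sin x_i'\big)\Big)-yy' .
\]
By property (1), this term is separated. We have
\begin{align*}
p_j(\mathbf u)\,p_j(\mathbf u')&\ge\tfrac12\big(p_j(\mathbf u)^2+p_j(\mathbf u')^2\big)-\tfrac12L^2|\mathbf u-\mathbf u'|^2,\\
1-\cos x_i\cos x_i'-\sin x_i\sin x_i'&\ge\tfrac12(u_i-u_i')^2,
\end{align*}
and $yy'\le(y^2+y'^2)/2$. With $H(\mathbf u)=2^{10}\sum_jp_j(\mathbf u)^2-y^2$, these inequalities give
\[
F\ge\tfrac12\big(H(\mathbf u)+H(\mathbf u')\big),\qquad\text{with equality when }x=x'.
\]
By (2), $F$ is positive at the origin. If $\varphi$ is false, then $H>0$ on the cube by (3), so $F>0$ everywhere. If $\varphi$ is true, take $\mathbf u$ from (4) and set $x_i=x_i'=\arcsin u_i$. This input lies in the box, and there $F=-y^2<0$. Lemma~\ref{l:lcu} provides the circuit.
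\end{proof}

Propositions~\ref{p:upper}, \ref{p:one} and~\ref{p:many} together prove Theorem~\ref{th:main}.

\section{On the Role of Precision}\label{sec:precision}

The margins in Section~\ref{sec:hard} can be extremely small. We now examine what remains of the difficulty when margins are large, and what small margins cost an interval verifier.

\subsection{Verification with a Gap}

Consider instances of \LRV{} with one observed qubit and an integer $g$ in unary. In the \emph{gap problem}, we are promised that $s\mu_\vqc(x^*)\ge1/g$ for some sign $s$, and that the minimum of $s\mu_\vqc$ over the box is either at least $1/g$ or at most $-1/g$.

\begin{theorem}\label{th:gap}
For every fixed $\epsilon>0$, the gap problem is $\cls{coNP}$-complete on one qubit and on $O(\log\ell)$ qubits, and $\cls{coQCMA}$-complete in general.

Moreover, fix a rational $\delta$ with $0<\delta\le\min(\epsilon,1/4)$. Given $k$ in unary and a one-qubit VQC with $P_1(0)\ge1-2^{-k}$, it is NP-hard to distinguish the following cases:
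\begin{enumerate}
\item $P_1(x)=0$ for some $x\in\{-\delta,\delta\}^n$;
\item $P_1(x)\ge1-2^{-k}$ for all $x\in\R^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first prove the second part, by reduction from positive 1-in-3-SAT~\cite{Schaefer}. Let $x_i=\delta$ mean true and $x_i=-\delta$ mean false.

For each variable, put $R=T(\pi/2-x_i+\delta,\ \pi/2-x_i-\delta)$ and use the test $X(\pi)R^{-1}Z(\pi)R$. Its defect is
\[
|Z(\pi)R\ez+R\ez|=2\,|\sin(x_i-\delta)\sin(x_i+\delta)| .
\]
For each clause $\{i,j,l\}$, use the test $X(2(x_i+x_j+x_l+\delta))$, whose defect is $2|\sin(x_i+x_j+x_l+\delta)|$. A satisfying assignment passes all tests.

Conversely, suppose that all defects are below $\beta=2\sin^2(\delta/4)$. Then each $x_i$ is within $\delta/4$ of $\pm\delta$ modulo $\pi$, which defines an assignment. If a clause were violated, its sum $x_i+x_j+x_l+\delta$ would be within $3\delta/4$ of $-2\delta$, $2\delta$ or $4\delta$ modulo $\pi$. Its defect would then exceed $2\sin\delta>\beta$. So the assignment is satisfying. At $x=0$, the defect of each variable test is at least $\beta$.

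Apply Lemma~\ref{l:sos} with all signs $+1$, and let $U=X(\pi/2)\,W\,X(-\pi/2)$. This circuit has $P_1=(1-v_y)/2\ge v_x^2/4$. Hence $P_1=0$ at a satisfying assignment. On the other hand, $P_1\ge p_0:=\theta^2\beta^4/16$ at $x=0$, and at every $x$ if the formula is unsatisfiable.

We amplify with Grover's fixed-point iteration~\cite{Grover}, $U\mapsto U\,Z(-\pi/3)\,U^{-1}Z(\pi/3)\,U$. With $\omega=e^{\ii\pi/3}$, one round multiplies the amplitude of $|0\rangle$, up to a phase, by
\[
1+(\omega-1)(P_0+\omega P_1)=\omega P_0 .
\]
So it replaces $P_0$ by $P_0^3$. Apply the least number $j$ of rounds with $3^j\ge k/p_0$. The circuit has polynomial size, $P_0=1$ is preserved, and $P_0\le1-p_0$ becomes $P_0\le2^{-k}$. This proves the second part, and with it $\cls{coNP}$-hardness.

The remaining claims are routine. The margin is Lipschitz in the maximum norm, with constant at most the number of encoding gates. So a non-robust instance has a rational input of polynomial length in the box with $s\mu_\vqc\le-1/(2g)$. This input and the sign $s$ can be checked by numerical simulation on $O(\log\ell)$ qubits, and by sampling the circuit in general.

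For $\cls{coQCMA}$-hardness, take a Clifford+$T$ verifier with error $1/3$ that accepts on outcome $1$. Add a witness bit that it requires to be $1$. Prepare witness qubit $i$ with $K=\lceil4/\epsilon\rceil$ gates $\gt{Ry}[x_i]$, and copy it by a controlled-NOT to an otherwise unused ancilla. Then $P_1(x)$ is a convex combination of the acceptance probabilities of classical witnesses. The input $0$ gives the all-zero witness, which is rejected, and every witness arises from some $x\in\{0,\pi/K\}^n$. Thus the instance satisfies the promise with $g=3$, and it is robust exactly when no witness is accepted.
\end{proof}

\subsection{The Cost of Iterative Refinement}

The verifier of~\cite{AMMD} splits the input region into boxes until the abstract semantics certifies each one. Call an abstract semantics \emph{gate-wise} if its result on a box also covers the executions in which each encoding gate reads its own value from the interval of its feature.

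The interval semantics of~\cite{AMMD} is gate-wise, including its variants with clipping and with merged parametric gates. Indeed, giving each encoding gate a fresh feature with the same interval leaves the abstract computation unchanged, and soundness applies to the new circuit. The same argument covers relational domains of quantum states, provided that they do not relate states to features.

\begin{theorem}\label{th:refine}
Fix $\epsilon>0$. There are one-qubit VQCs $\vqc_n$ with $O(n)$ gates, description length $O(n\log n)$ and positive margin at every input, with the following property. Every cover of $\{x:\|x\|_\infty\le\epsilon\}$ by boxes certified by a gate-wise semantics has at least $\epsilon\,2^{2^n}$ members.
\end{theorem}
\begin{proof}
Translate $y_0-1/4$ and $y_{k+1}-y_ky_k$, for $0\le k<n$, into tests as in Proposition~\ref{p:one}. Add the test $X(2\alpha_{y_n}-\pi)$, whose defect is $2|y_n|$. Apply Lemma~\ref{l:sos} with all signs $+1$, and replace the angles by features as before.

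The tests never all pass, so $v=W\ey$ has $v_x>0$ everywhere. At some input $x^\circ$ in the region, all tests but the last pass. There $y_n=4^{-2^n}$, and so $v_x\le6\theta y_n^2\le2^{-2^n}$.

Let $z$ be a new feature, and let $\vqc_n$ implement
\[
Y(-\pi/2)\cdot Z(z)X(\pi)Z(z)X(\pi)\cdot W\cdot X(-\pi/2).
\]
The second factor is the identity, so the margin is $v_x>0$. If the two new encoding gates instead read $z_1$ and $z_2$, that factor becomes $Z(\eta)$ with $\eta=z_1-z_2$, and the margin becomes $v_x\cos\eta-v_y\sin\eta$. At $x^\circ$ this is negative for $\eta=2v_x\le1$, because $v_y\ge9/10$ and $\sin\eta\ge5\eta/6$.

A certified box that meets the segment $\{x^\circ\}\times[-\epsilon,\epsilon]$ therefore has width at most $2\cdot2^{-2^n}$ in $z$. Covering the segment takes at least $\epsilon\,2^{2^n}$ such boxes.
\end{proof}

This bound holds for every splitting heuristic. By contrast, Proposition~\ref{p:upper} and~\eqref{eq:classes} decide every instance in time $2^{\mathrm{poly}(\ell)}$. The bound does not apply to verifiers that rewrite encoding gates or track the features symbolically.

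\section{Related Work}

\paragraph{VQC verification}
The language, the robustness problem and its NP-hardness are due to Assolini et al.~\cite{AMMD}. Their reduction maps satisfying assignments to inputs, so under many-one reductions it is the search for a violation that is NP-hard. Theorem~\ref{th:main} replaces this bound by a completeness result, and shows that a continuum of inputs does not prevent decidability. Theorem~\ref{th:gap} strengthens the bound in their finite-precision setting as well. Andrews et al.~\cite{Andrews} propagate interval and affine bounds for certified training. Guan et al.~\cite{GFY,GY} perturb the input quantum state, and compute robustness radii for mixed states by semidefinite programming, in time polynomial in the dimension. Theorem~\ref{th:gap} excludes such an algorithm for classical features, even in dimension two, unless $\cls{P}=\cls{NP}$.

\paragraph{NN verification}
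Reachability is NP-complete for ReLU networks~\cite{Katz}. For common smooth activations, verification is equivalent to Tarski's exponential function problem~\cite{Isac}. Wurm~\cite{Wurm} relates reachability for polynomial activations to $\ER$. VQCs avoid Tarski's problem because their features occur only inside sines and cosines. The class $\ERS$ was introduced by Bl\"aser et al.~\cite{BDLZ}, who gave a complete problem for it in probabilistic reasoning.

\paragraph{Hardness of variational algorithms}
Bittel and Kliesch~\cite{BK} prove that training to exponential precision is NP-hard on logarithmically many qubits, and observe that the general decision problem lies in QCMA. Koh et al.~\cite{Koh} extend NP-hardness to local minima, and Bittel et al.~\cite{BGK} prove QCMA-hardness for depth optimization. These constructions use a growing number of qubits.

\paragraph{Computing with one qubit}
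Commutators evaluate Boolean formulas in Barrington's theorem~\cite{Barrington}, and Ablayev et al.~\cite{AMP} carry this over to one qubit. Their result already implies NP-hardness for one-qubit programs with Boolean inputs. It does not control the circuit between those inputs, which Theorem~\ref{th:gap} must do, and it does not simulate real arithmetic. Estimates for commutators near the identity are familiar from the Solovay--Kitaev theorem~\cite{NC}. Lemma~\ref{l:sos} differs in giving a relative error bound for arbitrary rotations $R_j$.

\section{Conclusion}

Robustness of VQC-based classifiers over real inputs is $\ARS$-complete in general and $\AR$-complete on a single qubit. A complete verifier therefore exists and needs only polynomial space, whereas interval refinement can need doubly exponentially many boxes. Limiting the number of qubits to one does not make verification tractable, even under a nearly maximal gap. These are worst-case results, and we make no claim about the practical performance of the decision procedure.

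\paragraph{Future Directions.}
Our one-qubit circuits encode each feature many times. We leave open the exact complexity for a constant number of qubits when each feature is encoded once. We also leave open the exact complexity on a finite grid of inputs without a gap, where the sign of a margin must be determined at a given point. Finally, Theorem~\ref{th:refine} suggests studying abstract domains that relate amplitudes to features, since relations among amplitudes alone cannot avoid that bound.

\end{document}
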